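\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\pack}{\mathrm{pack}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the point-to-set principles\\ in dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinowitz recently expressed the lower and upper topological pressure and BS
dimension of an arbitrary set through the oracle Kolmogorov complexity of its
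points. We prove all four of these point-to-set principles, in full generality,
by one short argument that uses no computable analysis and no effective covers
or nets. The agreement of the packing and modified upper capacity definitions
of the upper quantities comes out of the same argument. We also derive the
applications to the Bowen pressure equation.
\end{abstract}
\tableofcontents

\section{Introduction}

The dimension of a set is defined by covering or packing it, but it can often
be estimated by examining one point at a time. A point-to-set principle makes
this exact. For a nonempty subset $Z$ of a separable metric space, Lutz, Lutz
and Mayordomo \cite{LLM23}, extending \cite{LL18}, proved that
\begin{equation}\label{eq:LLM}
\dim_H(Z)=\min_{A\subset\N}\sup_{x\in Z}\dim^A(x),\qquad
\dim_P(Z)=\min_{A\subset\N}\sup_{x\in Z}\Dim^A(x).
\end{equation}
Dinowitz \cite{Din26} obtained the corresponding formulas for lower and upper
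topological pressure and for lower and upper BS (Barreira--Schmeling)
dimension. They are Theorems~\ref{thm:A} and~\ref{thm:B} below, and our purpose
is to give them a simpler proof.

\subsection{Effective dimension and oracles}

Let $(X,d)$ be a separable metric space, with any fixed dense sequence
$(x_i)_{i\in\N}$. An oracle is a set $A\subset\N$, and $K^A(i)$ is the
prefix-free Kolmogorov complexity of $i$ relative to $A$. For a nonempty open
set $U\subset X$ put
\[
K^A(U)=\min\{K^A(i)\mid x_i\in U\}.
\]
Enlarging $U$ can only lower this number. The effective dimensions $\dim^A(x)$
and $\Dim^A(x)$ in \eqref{eq:LLM} are the lower and upper limits of
$K^A(B(x,2^{-t}))/t$ as $t\to\infty$. (Plain complexity, which is used in
\cite{LLM23}, gives the same limits.)

\subsection{Main results}

Let $T\colon X\to X$ be continuous, let $\varphi,u\colon X\to\R$ be uniformly
continuous, and let $Z\subset X$ be any nonempty set. We write $B_n(x,\eps)$ for
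Bowen balls and $S_n$ for Birkhoff sums, and $\underline u(x)$, $\overline u(x)$
for the lower and upper limits of $S_nu(x)/n$. The lower pointwise quantities of
\cite{Din26} are
\begin{align*}
\underline P^A(x,T,\varphi)&=\lim_{\eps\to0}\liminf_{n\to\infty}
 \min_{x_i\in B_n(x,\eps)}\frac{K^A(i)+S_n\varphi(x_i)}{n},\\
\dim^A_{\BS}(x,T,u)&=\lim_{\eps\to0}\liminf_{n\to\infty}
 \min_{x_i\in B_n(x,\eps)}\frac{K^A(i)}{S_nu(x_i)}
 \qquad(\underline u(x)>0).
\end{align*}
Replacing $\liminf$ by $\limsup$ gives $\overline P^A(x,T,\varphi)$ and
$\Dim^A_{\BS}(x,T,u)$. Their set-level counterparts are the Pesin--Pitskel
pressure $\underline P$, the packing pressure $\overline P$, and the BS
dimensions $\dim_{\BS}$ and $\Dim_{\BS}$, all recalled in
Section~\ref{sec:defs}.

\begin{thmalpha}[Pressure]\label{thm:A}
For every such $Z$,
\[
\underline P(Z,T,\varphi)=\min_{A\subset\N}\sup_{x\in Z}\underline P^A(x,T,\varphi),
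\qquad
\overline P(Z,T,\varphi)=\min_{A\subset\N}\sup_{x\in Z}\overline P^A(x,T,\varphi).
\]
\end{thmalpha}

\begin{thmalpha}[BS dimension]\label{thm:B}
If $\underline u$ is positive at each point of $Z$, then
\[
\dim_{\BS}(Z,T,u)=\min_{A\subset\N}\sup_{x\in Z}\dim^A_{\BS}(x,T,u),
\qquad
\Dim_{\BS}(Z,T,u)=\min_{A\subset\N}\sup_{x\in Z}\Dim^A_{\BS}(x,T,u).
\]
\end{thmalpha}

Each minimum is attained, and any oracle that computes a minimizer is again a
minimizer. Infinite values and unbounded potentials are allowed, and
$\underline u$ need not be bounded away from zero. The upper quantities may be
defined by packings or by modified upper capacity: we prove the theorems for
both definitions. Taking $\varphi\equiv0$ gives Bowen and packing entropy.

The proof in \cite{Din26} treats the four quantities in turn. Each is
discretized, by null $s$-covers or uniform $s$-nets, and given an effective
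version. The effective version is identified with a pointwise supremum, for
oracles that compute the system, and is then minimized. An appendix compares
the two definitions of the upper quantities by way of a third. Three
observations let us omit these stages.
\begin{enumerate}
\item The system never has to be computable. A cover extracted from an oracle
need not be enumerable, and an oracle built from a cover can list the required
code lengths outright.
\item Once Birkhoff sums are evaluated at $x$ itself, pressure and BS dimension
obey one estimate, \eqref{eq:weight}. Errors of size $\log n$ are absorbed point
by point, so $Z$ need not be split according to the size of $\underline u$.
\item Kraft's inequality bounds packings directly, because disjoint balls
contain different points $x_i$. This closes a cycle
\[
\text{pointwise}\ \le\ \text{modified upper capacity}\ \le\
\text{packing}\ \le\ \text{pointwise},
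\]
which proves the upper principles and the equivalence of the definitions at
once.
\end{enumerate}
We do not recover the intermediate results of \cite{Din26} on effective
set-level quantities, since those quantities no longer appear.

The other three main results of \cite{Din26} are applications of
Theorems~\ref{thm:A} and~\ref{thm:B}. In stating them we let $(P,D)$ denote
either $(\underline P,\dim_{\BS})$ or $(\overline P,\Dim_{\BS})$.

\begin{thmalpha}[Bowen's equation at a point]\label{thm:C}
If $0<\underline u(x)\le\overline u(x)<\infty$ and $P^A(x,T,0)<\infty$, then
$s\mapsto P^A(x,T,-su)$ vanishes exactly at $s=D^A(x,T,u)$.
\end{thmalpha}

\begin{thmalpha}[Bowen's equation on a set]\label{thm:D}
Suppose $0<\underline u\le\overline u<\infty$ on $Z$, and put
$p(s)=P(Z,T,-su)$ and $s_0=D(Z,T,u)$. Then
$s_0=\sup\{s\mid p(s)>0\}=\inf\{s\mid p(s)\le0\}$. Moreover:
\begin{enumerate}
\item[(i)] If $\overline u\le\beta<\infty$ on $Z$ and $s_0<\infty$, then
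$p(s_0)=0$.
\item[(ii)] If $\underline u\ge\alpha>0$ on $Z$, then
$p(t)\le p(s)-\alpha(t-s)$ for $s<t$. Hence $p$ has at most one zero, and
$s_0$ is finite if the entropy $p(0)$ is.
\end{enumerate}
\end{thmalpha}

The hypothesis $s_0<\infty$ in (i) corrects the statement in \cite{Din26}; see
Remark~\ref{rem:finite}.

\begin{thmalpha}[Conformal systems]\label{thm:E}
Let $T$ be conformal with derivative $2^u$. Suppose that each $x\in Z$ has
tempered contraction, $0<\underline u(x)\le\overline u(x)<\infty$, and
$u(T^nx)=o(n)$. Then $\dim_H(Z)=\dim_{\BS}(Z,T,u)$ and
$\dim_P(Z)=\Dim_{\BS}(Z,T,u)$. In particular, Theorem~\ref{thm:D} applies to
these two dimensions.
\end{thmalpha}

\subsection{Context and related work}

The set-level quantities descend from Bowen's entropy of noncompact sets
\cite{Bow73}. Pressure was treated in this way by Pesin and Pitskel
\cite{PP84}, and BS dimension comes from \cite{BS00}. For the packing versions
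see Feng and Huang \cite{FH12} and Wang and Chen \cite{WC11}. On the algorithmic
side, Brudno \cite{Bru82} related orbit complexity to entropy, and Galatolo,
Hoyrup and Rojas \cite{GHR10} identified an effective Bowen entropy with a
supremum of orbit complexities. Their method is the one that Dinowitz extends.
The theorems above, and the definitions at this level of generality, are hers.

Our proof follows the other available model, the proofs of \eqref{eq:LLM} in
\cite{LL18,LLM23}, which store good covers in an oracle and count short
descriptions. The closest recent work is that of Miyabe \cite{Miy26}. Building
on Ryabko \cite{Rya86}, he shows that the principles in $\R^n$ are statements
about prefix codes, to which the oracle can be added at the end. Observation~1
is this idea in a dynamical setting. His covering argument charges each
codeword once, as does the first half of our Lemma~\ref{lem:every}.

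For packing dimension, both \cite{LLM23} and \cite{Miy26} take as an input
Tricot's description \cite{Tri82} by modified box dimension. Its dynamical
analogue is proved in the appendix of \cite{Din26}, following earlier work on
compact spaces cited there. We need only its easy half, the standard doubling
argument of Lemma~\ref{lem:double}. Our direct bound on packings is the familiar
one for upper local dimensions of a measure, applied to $2^{-K^A(\cdot)}$.
N.~Lutz \cite{Lut16} pointed out that this set function is an outer measure,
and that \eqref{eq:LLM} thereby parallels Cutler's weak duality principle
\cite{Cut95}. Our contribution is to combine these standard tools into one
argument for all the dynamical cases.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} records the facts we need about complexity and Bowen
balls. Section~\ref{sec:pts} proves Theorems~\ref{thm:A} and~\ref{thm:B}.
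Section~\ref{sec:bowen} deduces Theorems~\ref{thm:C}--\ref{thm:E}. Formula
\eqref{eq:LLM} is used only for Theorem~\ref{thm:E}.

\subsection{Notation}

Logarithms have base $2$, $\N=\{1,2,\dots\}$, and $\inf\emptyset=\infty$.

\medskip
\noindent\begin{tabular}{@{}p{0.14\textwidth}p{0.8\textwidth}@{}}
$S_ng$ & $\sum_{k=0}^{n-1}g\circ T^k$\\
$B_n(y,\eps)$ & $\{z\mid d(T^ky,T^kz)<\eps\text{ for }0\le k<n\}$, the Bowen
ball of center $y$, order $n$ and radius $\eps$; a ball is always given with
these data\\
$\omega_g(\eps)$ & $\sup\{|g(y)-g(z)|: d(y,z)\le2\eps\}$, written $\omega_g$
when $\eps$ is fixed\\
$\bigoplus_jA_j$ & the join of countably many oracles, which computes each
$A_j$
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

\subsection{Kolmogorov complexity}

We use three textbook facts \cite{DH10}.
\begin{enumerate}
\item[(K1)] (Kraft) $\sum_i2^{-K^A(i)}\le1$.
\item[(K2)] (Kraft--Chaitin) If $A$ computes $R\subset\N^2$ and
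$\sum_{(l,i)\in R}2^{-l}\le1$, then $K^A(i)\le l+O(1)$ for $(l,i)\in R$.
\item[(K3)] If $A'$ computes $A$, then $K^{A'}(i)\le K^A(i)+O(1)$.
\end{enumerate}

\begin{lemma}\label{lem:code}
Let $(U_j)$ be a countable indexed family of nonempty open sets.
\begin{enumerate}
\item[(a)] If the $U_j$ are pairwise disjoint, then $\sum_j2^{-K^A(U_j)}\le1$
for every oracle $A$.
\item[(b)] If $v_j>0$ and $\sum_jv_j<\infty$, then there are an oracle $A$ and
a constant $c$ with $K^A(U_j)\le-\log v_j+c$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the minima defining $K^A(U_j)$ are attained at distinct indices, so (K1)
applies. For (b), rescale so that $\sum_jv_j<1$ and choose $x_{i_j}\in U_j$.
Apply (K2) to the set $R$ of pairs $(\lceil-\log v_j\rceil,i_j)$, taking as
oracle $R$ itself, coded as a subset of $\N$.
\end{proof}

\subsection{Bowen balls}

Bowen balls are open because $T$ is continuous. They shrink as the order grows,
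and $x\in B_n(y,\eps)$ is equivalent to $y\in B_n(x,\eps)$. For $g=\varphi$ or
$u$, the triangle inequality gives
\begin{equation}\label{eq:ball}
B_n(y,\eps)\subset B_n(x,2\eps)\ \text{ if }x\in B_n(y,\eps),
\qquad
|S_ng-S_ng(x)|\le n\,\omega_g(\eps)\ \text{ on }B_n(x,2\eps).
\end{equation}
By uniform continuity $\omega_g(\eps)\to0$ as $\eps\to0$. We consider only
$\eps$ small enough that these moduli are finite.

\section{The point-to-set principles}\label{sec:pts}

We treat two cases together.
\begin{itemize}
\item[(P)] Pressure: $u\equiv1$, and the exponent $s$ ranges over $\R$.
\item[(BS)] BS dimension: $\varphi\equiv0$, $\underline u>0$ on $Z$, and $s$
ranges over $[0,\infty)$.
\end{itemize}
In both cases we can fix, for each $x\in Z$, a number $\gamma_x>0$ such that
$S_nu(x)\ge\gamma_xn$ for all large $n$.

\subsection{Dimensional definitions}\label{sec:defs}

The \emph{$s$-weight} of a Bowen ball $B$ of order $n$ is
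\[
w_s(B)=2^{\,\sup_BS_n\varphi\;-\;s\sup_BS_nu},
\]
and the $s$-weight of a countable family is the sum over its members.

\begin{definition}\label{def:set}
Fix $\eps$, and use only Bowen balls of radius $\eps$. For $Y\subset Z$ let
$M_{\ge N}(Y,s,\eps)$ be the infimum of the $s$-weights of countable covers of
$Y$ by balls of orders at least $N$. Define $M_{=N}(Y,s,\eps)$ likewise with all
orders equal to $N$. Let $M^{\pack}_N(Y,s,\eps)$ be the supremum of the
$s$-weights of disjoint families of balls with centers in $Y$ and orders at
least $N$. With $(Z_k)$ ranging over sequences of sets whose union is $Z$, put
\begin{align*}
\underline Q(\eps)&=\inf\Big\{s\;\Big|\;\lim_{N\to\infty}M_{\ge N}(Z,s,\eps)=0\Big\},\\
\overline Q(\eps)&=\inf_{(Z_k)}\,\sup_k\,\inf\Big\{s\;\Big|\;
   \limsup_{N\to\infty}M_{=N}(Z_k,s,\eps)<\infty\Big\},\\
Q^{\pack}(\eps)&=\inf\Big\{s\;\Big|\;
   \inf_{(Z_k)}\sum_k\lim_{N\to\infty}M^{\pack}_N(Z_k,s,\eps)=0\Big\}.
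\end{align*}
\end{definition}

These are the definitions of \cite{Din26} in a common notation. The limit of
$\underline Q(\eps)$ as $\eps\to0$ is $\underline P(Z,T,\varphi)$ in case (P)
and $\dim_{\BS}(Z,T,u)$ in case (BS). The limits of $\overline Q(\eps)$ and
$Q^{\pack}(\eps)$ are the modified upper capacity and packing definitions of
$\overline P(Z,T,\varphi)$ or $\Dim_{\BS}(Z,T,u)$. (In case (P) the innermost
infimum in $\overline Q$ equals the usual upper capacity pressure
$\limsup_N\frac1N\log M_{=N}(Z_k,0,\eps)$.) The existence of all these limits
will follow from the proof.

\subsection{The pointwise quantities}

For $x\in Z$ and large $n$ set
\[
r^A_n(x,\eps)=\frac{K^A(B_n(x,\eps))+S_n\varphi(x)}{S_nu(x)}.
\]
Let $\underline q^A(x,\eps)$ and $\overline q^A(x,\eps)$ be its lower and upper
limits as $n\to\infty$. They can only increase as $\eps$ decreases, and we call
their limits $\underline q^A(x)$ and $\overline q^A(x)$. By (K3), none of these
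four quantities increases when $A$ is replaced by an oracle computing it.

\begin{lemma}\label{lem:point}
The pair $(\underline q^A(x),\overline q^A(x))$ equals
$(\underline P^A(x,T,\varphi),\overline P^A(x,T,\varphi))$ in case (P), and
$(\dim^A_{\BS}(x,T,u),\Dim^A_{\BS}(x,T,u))$ in case (BS).
\end{lemma}

\begin{proof}
Use \eqref{eq:ball} to compare the Birkhoff sums at $x_i$ and at $x$. In case
(P), the minimum in the definition of pointwise pressure is within
$\omega_\varphi$ of $r^A_n(x,\eps)$. In case (BS), for small $\eps$ and large
$n$, the corresponding minimum lies between the two numbers
$r^A_n(x,\eps)/(1\pm\omega_u/\gamma_x)$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

One estimate links weights to points. If a ball $B$ of order $n$ and radius
$\eps$ contains $x$, then
\begin{equation}\label{eq:weight}
(s-\omega_\varphi)\,S_nu(x)\;\le\;S_n\varphi(x)-\log w_s(B)\;\le\;
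s\,S_nu(x)+sn\,\omega_u .
\end{equation}
Indeed, by \eqref{eq:ball} the middle term lies between $sn-n\omega_\varphi$
and $sn$ in case (P), where $\omega_u=0$. It equals $s\sup_BS_nu$ in case (BS),
where $\omega_\varphi=0$ and $s\ge0$.

\subsection{Proof of the principles}

By Lemma~\ref{lem:point}, Theorems~\ref{thm:A} and~\ref{thm:B} are the two
cases of the next statement.

\begin{theorem}\label{thm:main}
The following limits and minima exist, and
\[
\lim_{\eps\to0}\underline Q(\eps)=\min_{A}\sup_{x\in Z}\underline q^A(x),
\qquad
\lim_{\eps\to0}\overline Q(\eps)=\lim_{\eps\to0}Q^{\pack}(\eps)
=\min_{A}\sup_{x\in Z}\overline q^A(x).
\]
Every oracle that computes a minimizer is a minimizer.
\end{theorem}

We need three inequalities at a fixed scale $\eps$.

\begin{lemma}[From an oracle to covers and packings]\label{lem:every}
For every oracle $A$,
\[
\underline Q(\eps)\le\sup_{x\in Z}\underline q^A(x)+\omega_\varphi(\eps),
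\qquad
Q^{\pack}(\eps)\le\sup_{x\in Z}\overline q^A(x)+\omega_\varphi(\eps).
\]
\end{lemma}

\begin{proof}
Let $s$ exceed the right side of the inequality in question. Call $n$
\emph{good} for $x\in Z$ if
\[
K^A(B_n(x,\eps))+S_n\varphi(x)+\log n\le(s-\omega_\varphi)\,S_nu(x).
\]
Since $\log n=o(S_nu(x))$, infinitely many $n$ are good for $x$ in the lower
case, and all large $n$ are good in the upper case. If $n$ is good for $x$, then
by \eqref{eq:weight} every ball $B\ni x$ of order $n$ and radius $\eps$
satisfies
\begin{equation}\label{eq:good}
w_s(B)\le\frac1n\,2^{-K^A(B_n(x,\eps))}.
\end{equation}

\emph{Lower case.} Fix $N$. For each $i$, select the ball $B_n(x_i,\eps)$ of
least order $n\ge N$ whose $s$-weight is at most $2^{-K^A(i)}/N$, if there is
one. By (K1) the selected balls have total weight at most $1/N$. To see that
they cover $Z$, take $x\in Z$, a good $n\ge N$, and $x_i\in B_n(x,\eps)$ with
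$K^A(i)=K^A(B_n(x,\eps))$. The ball $B_n(x_i,\eps)$ contains $x$, so by
\eqref{eq:good} it is eligible for selection. The ball selected for $i$ has
order at most $n$, so it too contains $x$. Thus $M_{\ge N}(Z,s,\eps)\le1/N$,
and $\underline Q(\eps)\le s$.

\emph{Upper case.} Let $Z_k$ be the set of $x\in Z$ for which every $n\ge k$ is
good, so that $Z=\bigcup_kZ_k$. A ball $B$ with center in $Z_k$ and order at
least $N\ge k$ has $w_s(B)\le2^{-K^A(B)}/N$, by \eqref{eq:good}.
Lemma~\ref{lem:code}(a) gives $M^{\pack}_N(Z_k,s,\eps)\le1/N$, and so
$Q^{\pack}(\eps)\le s$.
\end{proof}

\begin{lemma}[From packings to covers]\label{lem:double}
$\overline Q(2\eps)\le Q^{\pack}(\eps)+\omega_\varphi(\eps)$.
\end{lemma}

\begin{proof}
Let $s$ belong to the set whose infimum is $Q^{\pack}(\eps)$. Then
$Z=\bigcup_kZ_k$, where for each $k$ we have $M^{\pack}_N(Z_k,s,\eps)<1$ for
large $N$. For such $N$ take a maximal disjoint family of balls $B_N(y,\eps)$
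with $y\in Z_k$. It is countable by separability, and by maximality the balls
$B_N(y,2\eps)$ cover $Z_k$. Doubling the radius raises $\sup S_N\varphi$ by at
most $N\omega_\varphi$, by \eqref{eq:ball}, and does not lower $s\sup S_Nu$.
So in both cases $w_{s+\omega_\varphi}(B_N(y,2\eps))\le w_s(B_N(y,\eps))$.
Summing gives $M_{=N}(Z_k,s+\omega_\varphi,2\eps)<1$, whence
$\overline Q(2\eps)\le s+\omega_\varphi$.
\end{proof}

From now on $(Q,q)$ stands for $(\underline Q,\underline q)$ or
$(\overline Q,\overline q)$.

\begin{lemma}[From covers to an oracle]\label{lem:some}
For every real $t>Q(\eps)$ there is an oracle $A$ such that
\[
q^A(x,2\eps)\le t\,\big(1+\omega_u(\eps)/\gamma_x\big)
\qquad\text{for all }x\in Z.
\]
\end{lemma}

\begin{proof}
By Definition~\ref{def:set}, $Z$ is a countable union of sets $Y$ of the
following kind. For some $s<t$ and all large $N$ there are covers $\Gamma_N$ of
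$Y$ by balls of radius $\eps$, with $s$-weights bounded in $N$. The orders in
$\Gamma_N$ are at least $N$ in the lower case (where $Y=Z$ will do), and exactly
$N$ in the upper case. It suffices to find an oracle for one such $Y$, since we
may then take the join.

The numbers $w_s(B)/N^2$, indexed by the pairs $(N,B)$ with $B\in\Gamma_N$,
have finite sum. Let $A$ and $c$ be given by Lemma~\ref{lem:code}(b). For
$x\in Y$ and large $N$, choose $B\in\Gamma_N$ containing $x$, and let $n\ge N$
be its order. By \eqref{eq:ball} and \eqref{eq:weight},
\begin{align*}
K^A(B_n(x,2\eps))+S_n\varphi(x)
&\le K^A(B)+S_n\varphi(x)\\
&\le S_n\varphi(x)-\log w_s(B)+2\log N+c\\
&\le s\,S_nu(x)+sn\,\omega_u+2\log n+c.
\end{align*}
Divide by $S_nu(x)\ge\gamma_xn$. As $s\,\omega_u\ge0$, we get
$r^A_n(x,2\eps)\le s(1+\omega_u/\gamma_x)+o(1)$. This holds for infinitely many
$n$ in the lower case, and for all large $n$ in the upper case.
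\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:every} and~\ref{lem:double}, every oracle $A$ satisfies
\begin{equation}\label{eq:all}
\limsup_{\eps\to0}Q(\eps)\le\sup_{x\in Z}q^A(x).
\end{equation}
Put $L=\liminf_{\eps\to0}Q(\eps)$. We claim that some oracle has $q^A\le L$ on
$Z$. This is trivial if $L=\infty$. Otherwise choose $\eps_j\to0$ and reals
$t_j>Q(\eps_j)$ with $t_j\to L$. Let $A_j$ be the oracle of
Lemma~\ref{lem:some} for $(\eps_j,t_j)$, and let $A=\bigoplus_jA_j$. Then for
$x\in Z$,
\[
q^A(x)=\lim_{j\to\infty}q^A(x,2\eps_j)
\le\lim_{j\to\infty}t_j\big(1+\omega_u(\eps_j)/\gamma_x\big)=L .
\]
The claim and \eqref{eq:all} show that $Q(\eps)\to L$ and that $L$ is the
minimum, attained at $A$. Passing from a minimizer to a stronger oracle cannot
raise the supremum, so it gives another minimizer. Finally, in the upper case
Lemmas~\ref{lem:double} and~\ref{lem:every} give
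\[
\overline Q(2\eps)-\omega_\varphi(\eps)\le Q^{\pack}(\eps)\le L+\omega_\varphi(\eps),
\]
so $Q^{\pack}(\eps)\to L$ as well.
\end{proof}

\begin{remark}
One may restrict the minima to oracles that compute the metric, the map and the
potentials, as is often done in \cite{Din26}. The values do not change, since
such an oracle can be joined with a minimizer.
\end{remark}

\section{The Bowen pressure equation and conformal systems}\label{sec:bowen}

The proof of the principles is complete. The applications follow the route of
\cite{Din26}, from points to sets, shortened by Lemma~\ref{lem:point}.

\subsection{The pointwise equation}

\begin{lemma}\label{lem:between}
Let $0<\underline u(x)\le\overline u(x)<\infty$ and $\delta=D^A(x,T,u)$. For
every $s\in\R$, the pressure $P^A(x,T,-su)$ lies between
$\underline u(x)(\delta-s)$ and $\overline u(x)(\delta-s)$.
\end{lemma}

\begin{proof}
Put $\rho_n=K^A(B_n(x,\eps))/S_nu(x)$. By Lemma~\ref{lem:point}, the limits in
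$n$ and $\eps$ that turn $\rho_n$ into $\delta$ turn
\begin{equation}\label{eq:factor}
\frac{K^A(B_n(x,\eps))-sS_nu(x)}{n}=(\rho_n-s)\,\frac{S_nu(x)}{n}
\end{equation}
into $P^A(x,T,-su)$. If $0<a<\underline u(x)$ and $b>\overline u(x)$, then for
large $n$ this expression lies between $a(\rho_n-s)$ and $b(\rho_n-s)$. The
functions $\min(at,bt)$ and $\max(at,bt)$ are continuous and increasing in
$t\in[-\infty,\infty]$, so they commute with those limits. Now let
$a\to\underline u(x)$ and $b\to\overline u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The lemma at $s=0$ shows that $\delta<\infty$. For every $s$ it shows that
$P^A(x,T,-su)$ has the same sign as $\delta-s$.
\end{proof}

\subsection{The set-level equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Given $s$, let $A$ be the join of minimizers in Theorem~\ref{thm:A} for $-su$
and in Theorem~\ref{thm:B} for $u$. By Lemma~\ref{lem:between}, $p(s)>0$ exactly
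when some $x\in Z$ has $D^A(x,T,u)>s$, that is, when $s<s_0$. This gives the
formulas for $s_0$. For (i), take $s=s_0$; the lemma gives
\[
0\ge p(s_0)\ge\beta\sup_{x\in Z}\big(D^A(x,T,u)-s_0\big)=0 .
\]
For (ii), the left side of \eqref{eq:factor} shows that
$P^A(x,T,-tu)\le P^A(x,T,-su)-\alpha(t-s)$ for every $A$ and $x\in Z$. Take the
supremum over $x$ and the minimum over $A$.
\end{proof}

\begin{remark}\label{rem:finite}
In \cite{Din26}, part (i) assumes finite entropy in place of $s_0<\infty$. That
is not enough without a uniform lower bound on $\underline u$. Let $Z=X$ consist
of countably many copies of the full $2$-shift at mutual distance $1$, with
$u=1/k$ on the $k$th copy. The entropy is $1$ and $\overline u\le1$, but
$p(s)=\sup_k(1-s/k)\ge1$ for all $s$.
\end{remark}

\subsection{Hausdorff and packing dimension}

All we use of conformality, as defined in \cite{Din26}, is that $u$ is uniformly
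continuous and that for each $\eta>0$ and all small enough $\eps$,
\begin{equation}\label{eq:conf}
2^{u(y)-\eta}d(y,z)\le d(Ty,Tz)\le2^{u(y)+\eta}d(y,z)
\qquad\text{whenever }d(y,z)<\eps.
\end{equation}
Tempered contraction at $x$ means that
$\max_{0\le k\le n}S_ku(x)=S_nu(x)+o(n)$. The comparison of balls below is
Climenhaga's \cite{Cli11}, and the passage to a sequence of scales is Young's
\cite{You82}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Fix an oracle $A$, a point $x\in Z$ and $0<\theta<1$, and write
$\sigma_n=S_nu(x)$. The hypotheses give $\sigma_n\ge\gamma_xn$ for large $n$,
and $\sigma_{n-1}\sim\sigma_n\sim\max_{k\le n}\sigma_k$. Let $\eps$ satisfy
\eqref{eq:conf} with $\eta=\theta\gamma_x/2$, so that
$n\eta\le\theta\sigma_n/2$ for large $n$. For $y\in B_k(x,\eps)$, iterating
\eqref{eq:conf} gives
\[
2^{\sigma_k-k\eta}d(x,y)\le d(T^kx,T^ky)\le2^{\sigma_k+k\eta}d(x,y).
\]
For large $n$ we have $\sigma_k+k\eta-(1+\theta)\sigma_n<\log\eps$ for all
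$0\le k<n$, and also $\log\eps-\sigma_{n-1}+n\eta<-(1-\theta)\sigma_n$. Using
the upper bound inductively in $k$, and the lower bound at $k=n-1$, we obtain
\[
B\big(x,2^{-(1+\theta)\sigma_n}\big)\subset B_n(x,\eps)\subset
B\big(x,2^{-(1-\theta)\sigma_n}\big).
\]
The nondecreasing function $F(t)=K^A(B(x,2^{-t}))$ therefore satisfies
\[
F((1-\theta)\sigma_n)\le K^A(B_n(x,\eps))\le F((1+\theta)\sigma_n).
\]
For $\lambda>0$, each large $t$ lies between consecutive terms
$\lambda\sigma_n$ and $\lambda\sigma_{n+1}$, whose ratio tends to $1$. So the
lower and upper limits of $F(t)/t$ may be taken along $t=\lambda\sigma_n$.
Dividing the last display by $\sigma_n$ and using Lemma~\ref{lem:point} gives
\[
(1-\theta)\dim^A(x)\le\dim^A_{\BS}(x,T,u)\le(1+\theta)\dim^A(x),
\]
and likewise for $\Dim$. Let $\theta\to0$, and apply \eqref{eq:LLM} and
Theorem~\ref{thm:B}.
\end{proof}

\section{Declarations}
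This paper was written by the large language model Claude.

\end{document}
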